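\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ht}{\widetilde{H}}
\newcommand{\N}{\mathbb N}

\begin{document}

\title[First nonlinear syzygies from one leading term]
{First nonlinear syzygies of quadratic monomial ideals from one leading term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be a quadratic monomial ideal over any field. A theorem of
Fern\'andez-Ramos and Gimenez locates and counts the first nonlinear
syzygies of $I$ in terms of its graph. We give a short proof of the whole
theorem, including square generators and multidegrees. After the usual
translation by polarization and Hochster's formula, the proof reads a short
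induced cycle off the leading face of a single simplicial chain. The
argument is the same in every homological degree, and it uses no exact
sequence and no earlier result on chordal graphs or linear resolutions.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $K$ and a nonzero ideal $I$ of $R:=K[x_1,\ldots,x_n]$ whose
minimal generators are quadratic monomials. The graph $G$ of $I$ has
vertices $1,\ldots,n$ and one edge $uv$ for each generator $x_ux_v$, so that
squares give loops. Its \emph{complement} $G^c$ is the simple graph in which
two distinct vertices $u,v$ are adjacent when $x_ux_v\notin I$.

\smallskip
Two configurations govern the linearity of the syzygies of $I$. A
\emph{hole} of a simple graph is an induced cycle of length at least $4$,
and a graph without holes is \emph{chordal}. A \emph{gap} of $G$ is a pair
of disjoint edges, loops allowed, such that no edge joins a vertex of one to
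a vertex of the other. Gaps are exactly the induced subgraphs formed by two
disjoint edges in the sense of \cite[Definition~2.1]{FG}, where an induced
subgraph need not keep the loops at its vertices.

\smallskip
Write $\beta_{i,j}:=\dim_K\operatorname{Tor}^R_i(I,K)_j$ for the graded
Betti numbers of $I$. The syzygies counted by $\beta_{i,j}$ are
\emph{nonlinear} if $j\geq i+3$, and $I$ has a \emph{linear resolution} if
there are none. Let $i_3$ be the least $i\geq1$ with $\beta_{i,i+3}\neq0$,
and put $i_3:=0$ if there is no such $i$. The purpose of this note is to give
a simpler proof of the following result of Fern\'andez-Ramos and Gimenez,
which is \cite[Theorem~1.1]{FG} together with its multigraded refinement.

\begin{theorem}\label{thm_main}
With the above notation, the following hold.
\begin{enumerate}
\item\label{it_gap}
$i_3=1$ exactly when $G$ has a gap. In that case $\beta_{1,4}$ counts the
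gaps of $G$, and $\beta_{1,j}=0$ for $j>4$.
\item\label{it_hole}
$i_3>1$ exactly when $G$ has no gap and $G^c$ has a hole of length at least
$5$. In that case, if $r$ is the least such length, then $i_3=r-3$, the
number $\beta_{r-3,r}$ counts the holes of length $r$ in $G^c$, and
$\beta_{i,j}=0$ whenever $i\leq r-3$ and $j>r$.
\item\label{it_lin}
$i_3=0$ exactly when $G$ has no gap and $G^c$ is chordal. In that case the
resolution of $I$ is linear.
\end{enumerate}
Moreover, the $\N^n$-degrees of the nonlinear syzygies at step $i_3$ are, in
case~{\rm(\ref{it_gap})}, those of the products of two generators forming a
gap and, in case~{\rm(\ref{it_hole})}, those of the products of the
variables along a hole of length $r$. Each of them has multigraded Betti
number $1$.
\end{theorem}

We quote only two textbook facts about arbitrary monomial ideals,
polarization and Hochster's formula. They turn Betti numbers into homology
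of clique complexes, and the task is then to produce a short hole from a
nonzero homology class. To do so, we number the vertices so that every
initial segment is connected, and we take a nontrivial representative whose
leading face is as small as possible. One vertex of this face closes a
shortest path into the required hole.

\smallskip
Section~\ref{sec_earlier} recalls the two facts and compares our argument
with the earlier ones. The hole is constructed in Section~\ref{sec_hole}.
In Section~\ref{sec_betti} we return to Betti numbers, and we end with the
proof of Theorem~\ref{thm_main}.

\section{Two standard tools and the earlier proofs}\label{sec_earlier}

We begin with some notation.

\begin{definition}
For a finite simple graph $X$, we denote by $\Ht_k(X)$ the reduced homology
over $K$ of its \emph{clique complex}, whose $k$-faces are the sets of $k+1$
pairwise adjacent vertices. The subgraph induced on a set $S$ of vertices is
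written $X_S$.
\end{definition}

The \emph{polarization} $I'$ of $I$ is obtained by replacing each generator
$x_v^2$ by $x_vx_{v'}$, where $x_{v'}$ is a new variable. Its graph $G'$ is
simple: the loop at $v$ has become an edge $vv'$, and this is the only edge
at the new vertex $v'$. We set
$$\Gamma:=(G')^c.$$
Thus $G^c$ is the subgraph of $\Gamma$ induced on $\{1,\ldots,n\}$. The
ideals $I$ and $I'$ have the same graded Betti numbers
\cite[Corollary~1.6.3]{HH}, and $I'$ is the Stanley--Reisner ideal of the
clique complex of $\Gamma$. Hochster's formula (\cite{Ho}, or
\cite[Theorem~8.1.1]{HH}) therefore reads
\begin{equation}\label{eq_hochster}
\beta_{i,j}=\sum_{|S|=j}\dim_K\Ht_{j-i-2}(\Gamma_S),
\end{equation}
where $S$ runs over sets of vertices of $\Gamma$. Both facts respect the
$\N^n$-grading if $x_{v'}$ is given the multidegree of $x_v$, because the
regular sequence of differences $x_{v'}-x_v$ that specializes $I'$ to $I$
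\cite[Proposition~1.6.2]{HH} is then homogeneous. The term of
(\ref{eq_hochster}) indexed by $S$ counts syzygies in the multidegree of
$\prod_{v\in S}x_v$.

\smallskip
For squarefree $I$, the criterion for a linear resolution is due to
Fr\"oberg \cite{Fr}; see \cite{DE,Ne} for other proofs. The first nonlinear
step was found by Eisenbud, Green, Hulek and Popescu
\cite[Theorem~2.1]{EGHP}, who also treated square generators, and H\`a and
Van Tuyl \cite{HVT} recovered the squarefree case by splitting ideals. The
proof of Theorem~\ref{thm_main} in \cite{FG} uses, besides the two tools
above, Fr\"oberg's theorem, a lemma of Katzman \cite{Kat}, a restriction
theorem of Gasharov, Hibi and Peeva \cite{GHP}, the resolution associated to
the complement of a cycle, and the long exact sequence of a link.

\smallskip
The closest earlier arguments, and the shortest ones we know, are those of
\cite[Theorem~2.1]{EGHP} and of Yazdan Pour \cite[Section~3]{YP}. Starting
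from Hochster's formula, they have three stages.
\begin{itemize}
\item
A long exact sequence relates homology in degree $k$ to homology of smaller
complexes in degrees $k$ and $k-1$. The quickest version is the
Mayer--Vietoris argument of \cite[Theorem~1.8]{FG2}.
\item
An induction along the resolution, or a minimal counterexample, reduces the
problem to $k=1$.
\item
The case $k=1$ is settled by a different argument, using the edge-path group
or the fact that induced cycles generate the first homology.
\end{itemize}

Proposition~\ref{prop_hole} below could also be obtained in this way. Our
contribution is its direct proof, in which one extremal choice replaces all
three stages. The devices used are familiar from other settings. Lowering a
leading face by subtracting a boundary is Gr\"obner reduction for chains; it
underlies the lexicographic matchings on clique complexes in \cite{Kah} and
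the lexicographically minimal cycles of \cite{CLV}. Building holes from
shortest paths is classical in the theory of chordal graphs \cite{Di}.
Finally, Lemma~\ref{lem_loops}, which deals with loops, consists of two
observations from \cite[Lemmas~4.1 and~4.7]{FG}, and we include their proof.

\section{A short hole from a leading face}\label{sec_hole}

\begin{proposition}\label{prop_hole}
Let $X$ be a simple graph with $N$ vertices. If $\Ht_k(X)\neq0$ for some
$k\geq1$, then $X$ has a hole of length at most $N-2(k-1)$.
\end{proposition}

\begin{proof}
Since $k\geq 1$, we may pass to a component and assume that $X$ is
connected. Number the vertices $1,\ldots,N$, starting with a $k$-face
$A=\{1,\ldots,k+1\}$ and always choosing the next vertex adjacent to an
earlier one. Then every initial segment induces a connected subgraph.

Give each face $F$ the weight $\sum_{u\in F}2^u$. Among the $k$-chains that
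represent nonzero homology classes, choose $z$ whose heaviest face $B$ is as
light as possible. Set $v:=\min B$ and $T:=B\setminus\{v\}$.

\smallskip
(a) \emph{No vertex $u<v$ is adjacent to all of $B$.} Otherwise $B\cup\{u\}$
is a face, and its boundary consists of $\pm B$ and lighter faces.
Subtracting a multiple of this boundary from $z$ cancels $B$, contrary to
the choice of $z$.

\smallskip
(b) \emph{Some vertex $w<v$ is adjacent to all of $T$.} Indeed, $T$ occurs
in $\partial B$ while $\partial z=0$, so $z$ involves another face
$T\cup\{w\}$. This face is lighter than $B$, so $w<v$.

\smallskip
Take a shortest path $v=u_0,u_1,\ldots,u_\ell=w$ in $X_{\{1,\ldots,v\}}$. It
has no chord and it avoids $T$. By (a), some $t\in T$ is not adjacent to
$u_1$. But $t$ is adjacent to $u_0$ and, by (b), to $u_\ell$. If $u_q$ is
the first neighbor of $t$ on the path after $u_0$, then $q\geq2$ and
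$t,u_0,u_1,\ldots,u_q$ is a hole.

Since $v$ is not adjacent to the smaller vertex $u_2$, we have $v>k+1$, so
the cliques $A$ and $B$ are disjoint. A hole contains no triangle, so it
misses at least $k-1$ of the $k+1$ vertices of each of them.
\end{proof}

\begin{remark}
As an illustration with $k=2$, let $X$ be the graph of the octahedron, with
nonadjacent pairs $14$, $25$ and $36$. The chain $z$ involves all eight
triangles, so $B=\{4,5,6\}$, $v=4$ and $w=1$. The path $4,2,1$ leads to
$t=5$ and to the hole $5,4,2,1$, whose length attains the bound.
\end{remark}

\section{The first nonlinear step of the resolution}\label{sec_betti}

In terms of $\Gamma$, the three cases of Theorem~\ref{thm_main} become a
single statement.

\begin{theorem}\label{thm_gamma}
If $\Gamma$ has no hole, then $I$ has a linear resolution. Otherwise, let
$r$ be the least length of a hole of $\Gamma$. Then the only nonzero
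$\beta_{i,j}$ with $i\leq r-3$ and $j\geq i+3$ is $\beta_{r-3,r}$. The sets
$S$ that contribute to it in {\rm(\ref{eq_hochster})} are the vertex sets of
the holes of length $r$, and each contributes $1$.
\end{theorem}

\begin{proof}
Suppose that $S$ contributes to $\beta_{i,j}$, with $k:=j-i-2\geq1$. By
Proposition~\ref{prop_hole}, $\Gamma_S$ has a hole, which is also a hole of
$\Gamma$, and
$$r\ \leq\ j-2(k-1)\ =\ i+3-(k-1).$$
If $i\leq r-3$, this forces $k=1$, $i=r-3$ and $|S|=r$. The hole then uses
every vertex of $S$, so it equals $\Gamma_S$. Conversely, the clique complex
of a hole is a circle, whose $\Ht_1$ has dimension $1$.
\end{proof}

It remains to describe the holes of $\Gamma$ in terms of $G$.

\begin{lemma}\label{lem_loops}
The holes of length $4$ in $\Gamma$ correspond bijectively to the gaps of
$G$. The holes of length at least $5$ are the same in $\Gamma$ and in $G^c$.
\end{lemma}

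\begin{proof}
The complement of a cycle of length $4$ is a pair of disjoint edges, so the
holes of length $4$ in $\Gamma$ correspond to the gaps of $G'$. A new vertex
$v'$ lies only on the edge $vv'$. Hence passing from $G$ to $G'$ changes
neither which pairs of edges are disjoint nor which disjoint pairs are
joined by an edge, and the gaps of $G'$ correspond to those of $G$.

A vertex of a longer hole of $\Gamma$ has at least two nonneighbors on that
hole, and hence at least two neighbors in $G'$. So it is not a new vertex,
and the hole lies in the induced subgraph $G^c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
We apply Theorem~\ref{thm_gamma} and Lemma~\ref{lem_loops} in three cases.

If $G$ has a gap, the shortest holes of $\Gamma$ have length $4$ and
correspond to the gaps. Hence $i_3=1$, and the Betti numbers are as stated
in (\ref{it_gap}).

If $G$ has no gap and $G^c$ has a hole of length at least $5$, the holes of
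$\Gamma$ are exactly the holes of $G^c$ of length at least $5$. Hence
$i_3=r-3>1$, and the Betti numbers are as stated in (\ref{it_hole}).

In the remaining case $\Gamma$ has no hole, so the resolution is linear and
$i_3=0$. The induced subgraph $G^c$ has no hole either, so this case occurs
precisely when $G$ has no gap and $G^c$ is chordal.

The cases are exhaustive and their conclusions about $i_3$ are mutually
exclusive, which proves the three equivalences.

Finally, each shortest hole of $\Gamma$ contributes one syzygy, in the
multidegree of the product of its variables. This is the multidegree given
in the statement, and it determines the hole. That is clear in case
(\ref{it_hole}). In case (\ref{it_gap}), if the generators $f,g$ form a gap,
then they are the only generators dividing $fg$, since any other would give
an edge joining them. So each of these multigraded Betti numbers equals $1$.
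\end{proof}

\begin{thebibliography}{99}

\bibitem{CLV}
D. Cohen-Steiner, A. Lieutier and J. Vuillamy, Lexicographic optimal
homologous chains and applications to point cloud triangulations,
\emph{Discrete Comput. Geom.} {\bf 68} (2022), 1155--1174.

\bibitem{Di}
G. A. Dirac, On rigid circuit graphs, \emph{Abh. Math. Sem. Univ. Hamburg}
{\bf 25} (1961), 71--76.

\bibitem{DE}
A. Dochtermann and A. Engstr\"om, Algebraic properties of edge ideals via
combinatorial topology, \emph{Electron. J. Combin.} {\bf 16}(2) (2009), R2.

\bibitem{EGHP}
D. Eisenbud, M. Green, K. Hulek and S. Popescu, Restricting linear syzygies:
algebra and geometry, \emph{Compos. Math.} {\bf 141} (2005), 1460--1478.

\bibitem{FG}
O. Fern\'andez-Ramos and P. Gimenez, First nonlinear syzygies of ideals
associated to graphs, \emph{Comm. Algebra} {\bf 37} (2009), 1921--1933.
Numbering as in arXiv:0811.1865.

\bibitem{FG2}
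O. Fern\'andez-Ramos and P. Gimenez, Regularity 3 in edge ideals associated
to bipartite graphs, \emph{J. Algebraic Combin.} {\bf 39} (2014), 919--937.
Numbering as in arXiv:1207.5553.

\bibitem{Fr}
R. Fr\"oberg, On Stanley--Reisner rings, in: \emph{Topics in Algebra},
Banach Center Publ. {\bf 26}, Part 2, PWN, Warsaw, 1990, 57--70.

\bibitem{GHP}
V. Gasharov, T. Hibi and I. Peeva, Resolutions of $\mathbf a$-stable ideals,
\emph{J. Algebra} {\bf 254} (2002), 375--394.

\bibitem{HVT}
H. T. H\`a and A. Van Tuyl, Splittable ideals and the resolutions of
monomial ideals, \emph{J. Algebra} {\bf 309} (2007), 405--425.

\bibitem{HH}
J. Herzog and T. Hibi, \emph{Monomial Ideals}, Graduate Texts in Mathematics
{\bf 260}, Springer, 2011.

\bibitem{Ho}
M. Hochster, Cohen--Macaulay rings, combinatorics, and simplicial complexes,
in: \emph{Ring Theory II}, Lecture Notes in Pure and Appl. Math. {\bf 26},
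Dekker, New York, 1977, 171--223.

\bibitem{Kah}
M. Kahle, Topology of random clique complexes, \emph{Discrete Math.}
{\bf 309} (2009), 1658--1671.

\bibitem{Kat}
M. Katzman, Characteristic-independence of Betti numbers of graph ideals,
\emph{J. Combin. Theory Ser. A} {\bf 113} (2006), 435--454.

\bibitem{Ne}
E. Nevo, Regularity of edge ideals of $C_4$-free graphs via the topology of
the lcm-lattice, \emph{J. Combin. Theory Ser. A} {\bf 118} (2011), 491--501.

\bibitem{YP}
A. A. Yazdan Pour, Candidates for non-zero Betti numbers of monomial ideals,
arXiv:1507.07188.

\end{thebibliography}

\end{document}
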